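\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\bar{\mathcal{E}}}
\newcommand{\Ss}{S_{\mathrm{srv}}}

\begin{document}

\title{A Square-Root Law for Concurrent Updates in Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space needed to keep a $D$-bit register consistent when $\nu$ writers update it concurrently over $n$ asynchronous servers, of which $f\leq n/3$ may crash. If different values are never coded together, $\Theta(\min\{f,\nu\}D)$ bits are known to be necessary and sufficient. Cadambe, Wang and Lynch asked whether coding across values can do better, and whether the storage at the servers must grow with $\nu$. We answer both questions for randomized algorithms facing an adaptive adversary, with metadata that is independent of the values and is not counted.
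First, we prove that any coding method, linear or not, needs $\frac13\min\{f+1,\lfloor\sqrt{\nu}\rfloor\}D$ bits at the servers and writers together, while the bound stays linear in $\nu$ without coding across values.
Second, we give a transformation from sequential update schemes to atomic registers.
Third, we construct a register that adds up fragments of different values and uses $O(\sqrt{\nu}D)$ bits. Hence, the minimum total cost is $\Theta(\min\{f,\sqrt{\nu}\}D)$.
Last, when only the servers are charged, we construct a register that uses $(2+\epsilon)\frac{n}{n-2f}D$ bits for every $\nu$. The factor $2$ is optimal, and so is the order of the memory used by each writer.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed storage system (DSS) has to serve consistent data while servers crash and clients update the data concurrently. The standard abstraction of this task is the emulation of a read/write register over $n$ asynchronous servers, at most $f$ of which fail. Replication \cite{ABD,LS} solves it with $2f+1$ copies of the $D$-bit value. To lower this overhead, many emulations use maximum distance separable (MDS) codes \cite{AJX,ACDV,CLMM,SCCK,Zorgui}. However, a server cannot tell which unfinished write will be the one to finish. The known asynchronous emulations therefore pay for every concurrent write, and the best worst-case cost with $\nu$ writers is $O(\min\{f,\nu\}D)$ \cite{SCCK,Zorgui}.

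Two lower bounds explain this behavior in part. Spiegelman, Cassuto, Chockler and Keidar \cite{SCCK} proved that servers and clients together hold $\Omega(\min\{f,\nu\}D)$ bits, provided that each stored bit belongs to a single write. Cadambe, Wang and Lynch \cite{CWL} proved a bound of the same order for the servers alone, provided that a writer sends information about its value in only one phase. Without such restrictions, their bound is $\frac{2n}{n-f+1}D-o(D)$ for servers that do not communicate with one another. They pointed out that a server holding the sum of two values escapes the argument of \cite{SCCK}, and they raised two questions.
\begin{itemize}
\item[Q1.] Can the storage be reduced by compressing several values together \cite[Sec.~1]{CWL}?
\item[Q2.] When $f$ is proportional to $n$, can the storage at the servers be $o(f)D$ and not grow with the number of active writes \cite[Question~2]{CWL}?
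\end{itemize}

We show that both answers are positive for randomized algorithms, and we determine the optimal order in each case. Our approach to Q1 comes from the study of update bandwidth by Li, Lin, Chen, Han and Hou \cite{Li}. They encode data vectors $\x_i$ of length $m$ in two layers,
\begin{equation}\label{eq:two}
\mathbf{p}_j=\sum_{i\neq j}\mathbf{B}_{i,j}\mathbf{A}_{i,j}\x_i,
\end{equation}
where $\mathbf{A}_{i,j}\x_i$ is one fragment of an MDS encoding of $\x_i$ with dimension $k$. Thus, each source enters each parity vector with rank only $m/k$. Their converse rests on the information that the stored symbols carry about a set of sources when all other sources are known. In \cite{Li}, the small rank saves communication. Here, it limits how much of one value a stalled writer of another value can hide. The same conditional information then gives our matching lower bound.

\begin{figure}[ht]
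\centering
\begin{tabular}{c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{$u=0$}&\multicolumn{1}{c}{$u=1$}&\multicolumn{1}{c}{$u=2$}\\ \cline{2-4}
$y=2$ & $c_0$ & $0$ & $0$\\ \cline{2-4}
$y=1$ & $0$ & $b_1$ & $0$\\ \cline{2-4}
$y=0$ & $a_0+b_0$ & $a_1+c_1$ & $a_2$\\ \cline{2-4}
\end{tabular}
\caption{Writers $a$, $b$ and $c$ add the fragments of a $(3,2)$ MDS code along the lines $y=0$, $y=u$ and $y=u+2$ modulo $3$. Only $a$ has finished.}
\label{fig:plane}
\end{figure}

Fig.~\ref{fig:plane} illustrates the mechanism. Additions do not overwrite one another, so some writer eventually finishes its line. In the figure this writer is $a$. We keep the bottom row and clear the array for reuse. The value of $a$ cannot yet be decoded from this row, but it can as soon as $b$ subtracts $b_0$ or $c$ subtracts $c_1$. To prevent progress, the adversary must therefore stall both $b$ and $c$ forever. In an $r\times r$ array, each saved line takes at most $2D$ bits and forces the adversary to stall $r/2$ further writers. With $r$ close to $\sqrt{\nu}$, the adversary runs out of writers after $O(\sqrt{\nu})$ lines.

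Our results are listed below, where $\omega\triangleq n/(n-2f)$.
\begin{itemize}
\item Every emulation has total cost at least $\frac13\min\{f+1,\lfloor\sqrt{\nu}\rfloor\}D$, whatever functions of the values it stores (Theorem~\ref{th:lower}).
\item There is an atomic emulation with total cost at most $(6\sqrt{\nu}+5)\omega D$ (Theorem~\ref{th:plane}). This answers Q1. Coding across values is essential to the gain, since we verify that the linear bound of \cite{SCCK} survives randomization.
\item There is an atomic emulation whose servers hold $(2+\epsilon)\omega D$ bits in total and whose writers hold $(2+\epsilon)D$ bits each (Theorem~\ref{th:relay}). This answers Q2. A server cost of $O(D)$ is impossible with $o(D)$ bits per writer (Corollary~\ref{cor:trade}).
\end{itemize}

The scope of these results should be kept in mind. The questions in \cite{CWL} were posed for algorithms that terminate in every fair execution. Our algorithms are atomic and meet their space bounds in every execution, but they terminate with probability one. They toss coins only to reach consensus on metadata, and we give no deterministic algorithm that works without consensus. As in \cite{SCCK}, reads are guaranteed to return when there are finitely many writes; see \cite{BKS} for the extra space demanded by wait-free reads. We do not optimize the number of communication rounds.

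Section~\ref{sec:pre} fixes the model. Section~\ref{sec:nec} derives a necessary condition for a write to complete, from which Section~\ref{sec:lower} obtains the lower bounds. Section~\ref{sec:trans} presents the transformation, and Section~\ref{sec:con} applies it to two explicit schemes. Section~\ref{sec:end} closes with open problems.

\section{Preliminary}\label{sec:pre}

\subsection{Definition}

We write $[\nu]\triangleq\{1,\dots,\nu\}$. Entropy $H(\cdot)$ and mutual information $I(\cdot\,;\cdot)$ are measured in bits. Throughout, $f\geq1$, $n>2f$ and $\nu\geq 2$. Table~\ref{tab:not} collects the recurring symbols.

\begin{table}[ht]
\centering
\caption{Recurring symbols}\label{tab:not}
\begin{tabular}{l|l}
\hline\hline
Notation & Description\\ \hline
$n$, $f$, $\nu$ & The numbers of servers, tolerated server crashes and writers\\
$\omega$ & $n/(n-2f)$\\
$\x_i\in\{0,1\}^D$ & The input of writer $i$\\
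$\E$, $\Eb$, $\X_{\E}$ & A subset of $[\nu]$, its complement, and $(\x_i)_{i\in\E}$\\
$S$, $\Ss$, $W$ & The total cost, the server cost and the writer cost\\
$e(j,\E)$ & The exposure of $\x_j$ within $\E$\\
$\delta$ & The number of bits in a slice\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Register emulation}

We use the fault-prone shared memory model of \cite{SCCK}, phrased in terms of messages. The clients are the $\nu$ writers and any positive number of readers. Each client runs one operation at a time and communicates only with the servers. An execution is a sequence of \emph{events} of two kinds.
\begin{enumerate}
\item A request is delivered to a server, which changes its state and issues one response.
\item An operation is invoked at a client, or a response is delivered to it. The client changes its state. It may also toss finitely many coins, send finitely many requests, and return from its operation.
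\end{enumerate}
An event \emph{belongs} to the client involved in it; for the first kind, this is the sender of the request. An adversary chooses each event with full knowledge of the past, including past coin tosses.

An execution is \emph{fair} if some clients and at most $f$ servers can be declared faulty so that each of them takes finitely many steps, and every message between the remaining, correct, processes is delivered. An emulation is \emph{lock-free} if, whenever a correct client has a pending operation in a fair execution, some operation returns later. It is \emph{FW-terminating} if, in a fair execution, every write of a correct writer returns, and every read of a correct reader returns unless infinitely many writes are invoked. The second property implies the first. For a randomized emulation, we require that the fair executions violating the property have probability zero under every adversary.

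The register initially holds zero, which we regard as a write preceding all operations. An emulation is \emph{regular} if every read returns the value of a write that was invoked before the read returned, and no other write lies entirely between the two. It is \emph{atomic} if the completed operations and some of the pending writes can be ordered, consistently with real time, so that each read returns the value of the last write before it. These conditions must hold in every execution. Our lower bounds assume only lock-freedom and regularity, whereas our constructions are FW-terminating and atomic.

\subsection{Coding model and storage costs}

As is customary, we separate data from metadata such as timestamps. Every state and every message consists of a \emph{label} and a \emph{payload}. The payload is a bit string whose length is determined by the label, and it is initially empty.

The labels produced by an event, the destinations of its messages and the decision to return depend only on the coins and on the labels that the event consumes. The \emph{trace} of an execution is its sequence of events, with labels and coins but without payloads. Thus, a trace that is possible for some inputs is possible for all inputs. The trace also determines which write a read returns.

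The payloads produced by an event, and the output of a read, are \emph{arbitrary} functions of the payloads consumed, selected by the labels and coins. If the event belongs to a writer, they may also depend on the input of the write that caused it. An emulation is \emph{unmixed} if, for each trace, every payload is a concatenation of blocks that each depend on one written value. This is the restriction imposed in \cite{SCCK}.

\begin{definition}
The \emph{account} of a server is its payload. The account of a writer consists of the payloads of its state, of its undelivered requests, and of the undelivered responses to it. With maxima taken over all finite executions,
\begin{itemize}
\item the \emph{total cost} $S$ is the maximum total length of all accounts;
\item the \emph{server cost} $\Ss$ is the sum, over the servers, of their maximum account lengths;
\item the \emph{writer cost} $W$ is the maximum length of the account of a writer.
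\end{itemize}
\end{definition}

The total cost follows \cite{SCCK} in charging clients for data of other writes, and the server cost follows \cite{CWL}. Readers are not charged. A writer may keep its own input and attach it to requests for free. Hence, replication \cite{ABD,LS} on $2f+1$ servers has $S=(2f+1)D$. Our constructions do not use free attachments.

\section{Necessary condition for the completion of a write}\label{sec:nec}

In this section, we fix a lock-free regular emulation with finite total cost $S$, and a threshold $\ell\geq0$. Each writer $i$ invokes at most one write, and the inputs $\x_1,\dots,\x_\nu$ are independent and uniform. No read is invoked unless stated otherwise.

A server or writer is \emph{halted} once its account is longer than $\ell$. We consider only traces in which no request is delivered to a halted server and no event belongs to a halted writer. The account of a halted process therefore never changes.

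For a fixed finite trace, let $\Z$ be the tuple of accounts of the processes that are not halted. It is a function of the inputs, and $H(\Z)\leq S$. For $j\in\E\subseteq[\nu]$, define the \emph{exposure}
\begin{equation}
e(j,\E)\triangleq I(\x_j;\Z\mid\X_{\Eb})=D-H(\x_j\mid\Z,\X_{\Eb}).
\end{equation}
It measures how much of $\x_j$ the writers outside $\E$ could reveal without help from $\E$. When $\Z$ is linear in the inputs, $I(\X_{\E};\Z\mid\X_{\Eb})$ is the rank, in bits, of the block columns indexed by $\E$, as in \cite[Sec.~III]{Li}. The exposure is then the drop in this rank when block $j$ is removed.

Three lemmas describe the exposure. The first shows that the members of a large set cannot all be exposed.

\begin{lemma}\label{le:sum}
For every $\E\subseteq[\nu]$, we have $\sum_{j\in\E}e(j,\E)\leq S$.
\end{lemma}
\begin{proof}
By the subadditivity of entropy,
\[
\sum_{j\in\E}e(j,\E)\leq|\E|D-H(\X_{\E}\mid\Z,\X_{\Eb})=I(\X_{\E};\Z\mid\X_{\Eb})\leq H(\Z)\leq S.\qedhere
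\]
\end{proof}

\begin{lemma}\label{le:step}
Extend the trace by one event belonging to writer $i$, and let $\Z'$ and $e'$ refer to the extended trace. Then $e'(j,\E)\leq e(j,\E)+2\ell$. If $i\notin\E$, then $e'(j,\E)\leq e(j,\E)$.
\end{lemma}
\begin{proof}
The event changes only the accounts of writer $i$ and of at most one server, neither of which was halted. Let $\mathbf{Y}$ consist of the new accounts of those among the two that are still not halted. Then $H(\mathbf{Y})\leq2\ell$, and $\Z'$ is a function of $(\Z,\mathbf{Y})$. This gives the first claim.

All payloads consumed by the event are part of $\Z$, so $\Z'$ is also a function of $(\Z,\x_i)$. If $i\notin\E$, then $\x_i$ is part of $\X_{\Eb}$, and the second claim follows from the data processing inequality.
\end{proof}

\begin{lemma}\label{le:done}
Suppose that a write has returned and that at most $f$ servers are halted. Then there is a writer $j$ with $e(j,\E)=D$ for every $\E\ni j$.
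\end{lemma}
\begin{proof}
Let all writers and all halted servers crash. Invoke a read, and deliver all messages between the reader and the other servers. The given trace has positive probability, so lock-freedom yields a finite continuation in which the read returns. Fix the trace of this continuation. It determines the write that is returned, and by regularity this is not the initial one. Hence, for some fixed $j$, the output equals $\x_j$ for all inputs. The output is computed from the accounts of the servers that are not halted. Thus, $\x_j$ is a function of $\Z$.
\end{proof}

\section{Lower bounds for total cost and server cost}\label{sec:lower}

\subsection{Total cost}

The adversary of \cite{SCCK} stalls the servers that hold many bits and the writers that have contributed many bits. When values are mixed, this is not enough, because one writer can reveal the value of another. Our adversary stalls, along with each writer whose value is in danger, a set of writers that hides this value.

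\begin{theorem}\label{th:lower}
Every lock-free regular emulation, randomized or not, satisfies
\begin{equation}\label{eq:lower}
S\geq\tfrac13\min\{f+1,\lfloor\sqrt{\nu}\rfloor\}\,D.
\end{equation}
If it is unmixed, then
\begin{equation}\label{eq:unmixed}
S\geq\tfrac13\min\{f+1,\lceil\nu/2\rceil\}\,D.
\end{equation}
\end{theorem}
\begin{proof}
Let $p$ be the minimum in \eqref{eq:lower}. Suppose that $S<pD/3$, and set $\ell\triangleq S/p<D/3$. We build an adversary in Steps 1 and 2, reach a contradiction in Steps 3 and 4, and treat unmixed emulations in Step 5.

\emph{Step 1.} Given the current trace, let
\[
e(j)\triangleq\min\{e(j,\E):j\in\E\subseteq[\nu],\ |\E|\leq p\},
\]
and let $\E_j$ attain the minimum. Call $j$ \emph{critical} if $e(j)>\ell$. There are at most $p-1$ critical writers. Indeed, a set $\E$ of $p$ critical writers would give $\sum_{j\in\E}e(j,\E)>p\ell=S$, contrary to Lemma~\ref{le:sum}.

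Call a writer \emph{blocked} if it lies in $\E_j$ for some critical $j$. At most $p(p-1)$ writers are blocked. At most $p-1$ processes are halted, since each of them has an account longer than $S/p$. In particular, at most $f$ servers are halted. As
\begin{equation}\label{eq:count}
p(p-1)+(p-1)=p^2-1<\nu,
\end{equation}
some writer is neither blocked nor halted.

\emph{Step 2.} The adversary selects the first such writer $i$. If $i$ has not yet been invoked, the adversary invokes it. Otherwise, it delivers the oldest undelivered message among the responses to $i$ and the requests of $i$ to servers that are not halted. If there is no such message, the execution ends. The blocked set is recomputed after every event. All these choices depend only on the trace.

\emph{Step 3.} We claim that $e(j)\leq3\ell$ for all $j$ at all times. Initially, $e(j)=0$. Consider the next event, which belongs to $i$. If $j$ is critical, then $i\notin\E_j$, and Lemma~\ref{le:step} gives $e'(j)\leq e'(j,\E_j)\leq e(j)$. If $j$ is not critical, the same lemma gives $e'(j)\leq e(j)+2\ell\leq3\ell$. This proves the claim. Since $3\ell<D$, Lemma~\ref{le:done} shows that no write ever returns.

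\emph{Step 4.} Declare faulty the servers that are ever halted; there are at most $f$ of them. If the execution ends, declare the last selected writer to be the only correct client. If it is infinite, declare correct exactly the writers that are selected infinitely often. Each message has finitely many older ones, so in both cases every message between correct processes is delivered. Thus, for every outcome of the coins, the execution is fair, a correct writer has a pending write, and no operation returns. This contradicts lock-freedom and proves \eqref{eq:lower}.

\emph{Step 5.} For an unmixed emulation, let $p$ be the minimum in \eqref{eq:unmixed}. We can regroup $\Z$ as $(\Z_1,\dots,\Z_\nu)$, where $\Z_j$ is a function of $\x_j$. Then $e(j,\E)=H(\Z_j)$ for every $\E\ni j$, so we may take $\E_j=\{j\}$. The count \eqref{eq:count} becomes $2(p-1)<\nu$, and the rest of the proof is unchanged.
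\end{proof}

\subsection{Server cost}

Theorem~\ref{th:lower} implies that small servers must be paid for by the writers.

\begin{corollary}\label{cor:trade}
For a lock-free regular emulation, let $p$ be a positive integer with $6\Ss/D\leq p\leq\min\{f+1,\sqrt{\nu}\}$. Then $W\geq D/(6p)$. In particular, $\Ss=O(D)$ forces $W=\Omega(D)$ once $f$ and $\nu$ exceed a constant.
\end{corollary}
\begin{proof}
Apply \eqref{eq:lower} to the emulation restricted to $p^2$ writers. This gives $\Ss+p^2W\geq pD/3$, while $\Ss\leq pD/6$.
\end{proof}

The next bound and its argument are due to \cite{CWL}. We include the proof to confirm that it covers randomized emulations.

\begin{lemma}\label{le:two}
Every lock-free regular emulation satisfies $\Ss\geq\frac{2n}{n-f+1}D$.
\end{lemma}
\begin{proof}
Let $s_1\leq\dots\leq s_n$ be the maximum account lengths of the servers. Fix a finite trace in which writer 1 completes a write and then writer 2 invokes and completes a write. For each prefix that contains the first return, let the writers and the last $f$ servers crash, and fix a continuation in which a read returns.

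Each such read returns $\x_1$ or $\x_2$. It returns $\x_1$ for the shortest prefix and $\x_2$ for the longest. Hence, the first $n-f$ server accounts at some two consecutive prefixes determine $(\x_1,\x_2)$. At most one of these accounts changes between the two prefixes. Therefore,
\[
2D\leq s_1+\dots+s_{n-f}+s_{n-f+1}\leq\frac{n-f+1}{n}\Ss.\qedhere
\]
\end{proof}

\section{Generic transformation from update schemes to emulations}\label{sec:trans}

This section removes server failures from the design problem. Its ingredients are known: quorums \cite{ABD}, a log ordered by consensus \cite{Herlihy}, and the separation of coded data from metadata \cite{ACDV}. We apply them to small slices of the data, so that the writers competing for a position in the log occupy little space.

\subsection{Update schemes}

An \emph{update scheme} is a sequential procedure on \emph{slices} of $\delta$ bits. A slice is either shared or private to one writer, and initially there are none. The writers make \emph{moves} in an arbitrary order, and the sequence of movers is called the \emph{log}. Some moves are \emph{commits}, and each commit ends a \emph{phase}. Within a phase, writer $i$ has a fixed input $\x_i$.

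A move of writer $i$ reads at most one shared slice. It then creates at most one slice, shared or private to $i$, as a function of the slice read, the private slices of $i$, and $\x_i$. Finally, it may discard any slices. Everything except the contents of the slices is determined by the log.

\begin{definition}\label{def:scheme}
An update scheme is a \emph{$(G,P,\delta)$ scheme} if the following conditions hold.
\begin{enumerate}
\item Each commit designates a \emph{winner} $j$ that has moved in the phase, and a set of shared slices from which $\x_j$ can be decoded. These slices are kept until the next commit.
\item No phase contains infinitely many moves.
\item After each move, the shared slices have at most $G$ bits in total, and the private slices of each writer have at most $P$ bits.
\end{enumerate}
\end{definition}

\subsection{The transformation}

\emph{Consensus.} The writers use one consensus instance for each position $t\geq1$ of the log. In an instance, all participants decide the same proposed value, and every correct participant decides with probability one.

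Such instances can be built from labels alone. The servers provide linearizable single-writer registers by \cite{ABD}. The binary consensus algorithm of Aspnes and Herlihy \cite{AH} is correct against an adaptive adversary, with any number of crashed participants, even if its registers are only regular \cite{HHT}. To agree on an element of $[\nu]$, the participants announce their proposals in registers and decide one bit at a time. A participant whose bit loses adopts an announced proposal that matches the bits decided so far.

\emph{Logs and names.} Let $d_t$ be the decision of instance $t$. Every process keeps in its label a prefix of $d_1d_2\cdots$, called its log. Every message carries the log of its sender, and the recipient keeps the longer of the two logs. Let $\kappa(L)$ be the number of commits in a log $L$.

The slice that writer $i$ prepares for position $t$ has the \emph{name} $(t,i)$. This name is \emph{live} in $L$ if the $t$-th entry of $L$ is $i$ and that move created a slice that has not been discarded by the end of $L$. It is \emph{expired} in $L$ if $|L|\geq t$ and it is not live. An expired name remains expired in every extension of $L$. Servers and writers keep no stored piece or private slice whose name is expired in their own log.

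\emph{Calls.} In a \emph{call}, a client sends a request to every server and waits for $n-f$ responses. An \emph{exchange} is a call without payload. To \emph{store} a slice, a writer encodes it with an $(n,n-2f)$ Reed--Solomon code and sends each server one piece of $\delta/(n-2f)$ bits, together with the name. To \emph{fetch} a name, a client asks each server for its piece, and a server without that piece responds with an empty payload.

A client sends a store or fetch request to a server only after its previous such request to that server has been answered. Requests that are still unsent when a call ends are dropped, and the payloads of late responses are discarded on delivery. In a fair execution, every call of a correct client ends, because the correct servers answer all its earlier requests.

\emph{Write by writer $i$.}
\begin{enumerate}
\item Perform an exchange, and let $g$ be the number of commits in the log.
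\item While the log has exactly $g$ commits, do the following.
\begin{enumerate}
\item Let $L$ be the log, and let $t=|L|+1$. If a move of $i$ after $L$ reads a shared slice, fetch that slice.
\item If the log is now longer than $L$, start the next iteration.
\item Compute the slice that the move creates, if any, and name it $(t,i)$. Store it if it is shared, and keep it if it is private.
\item Propose $i$ to instance $t$. Replace the log by $Ld_t$ if the latter is longer.
\end{enumerate}
\item Perform an exchange and return. The \emph{tag} of this write is $g+1$.
\end{enumerate}

\emph{Read.}
\begin{enumerate}
\item Perform an exchange.
\item Let $g$ be the number of commits in the log. Fetch the slices designated by the $g$-th commit, if $g\geq1$. If the log now has more than $g$ commits, repeat this step.
\item Perform an exchange, and return the decoded value, or zero if $g=0$. The \emph{tag} of this read is $g$.
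\end{enumerate}

We first check that fetching works.

\begin{lemma}\label{le:fetch}
Suppose that a client fetches a shared slice whose name is live in its log both when the call starts and when it ends. Then the client receives at least $n-2f$ pieces of that slice.
\end{lemma}
\begin{proof}
Let the name be $(t,i)$, so that $d_t=i$. Only writer $i$ proposes $i$, and it does so after its store call has ended. Hence, $n-f$ servers processed the store request before the fetch started, and at least $n-2f$ of them are among those that answer the fetch. Up to the time of its answer, the log of each such server is a prefix of the log of the client at the end of the call. The name is thus not expired at that server, which still has its piece.
\end{proof}

\begin{theorem}\label{th:trans}
Let $2^a\geq n$, and let $\delta$ be a multiple of $a(n-2f)$. The transformation turns a $(G,P,\delta)$ scheme into an atomic FW-terminating randomized emulation with
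\begin{equation}\label{eq:trans}
\Ss\leq\omega(G+\nu\delta),\qquad W\leq P+3\omega\delta.
\end{equation}
\end{theorem}
\begin{proof}
We verify four properties: $i)$ the emulation follows the scheme, $ii)$ it is atomic, $iii)$ it is FW-terminating, and $iv)$ it satisfies \eqref{eq:trans}.

$i)$ Each iteration of the write loop lengthens the log of the writer, so a name is never used twice. A writer has at most one write with a given tag, and it prepares a move after $L$ only in its write with tag $\kappa(L)+1$. Take the value of this write as its input in that phase.

In step 2c, the log of the writer is still $L$. The writer therefore holds all its private slices that are live in $L$, and it has decoded the shared slice it needs by Lemma~\ref{le:fetch}. By induction on $t$, the slice named $(t,d_t)$ is the one that the scheme creates. Consequently, a read with tag $g\geq1$ returns the input of the winner of the $g$-th commit. This is the value of a write with tag $g$, which we call the winning write.

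$ii)$ Order the completed operations and the winning writes by their tags. Within one tag, put first the other writes, then the winning write, and then the reads, breaking ties by the time of invocation. By $i)$, every read returns the value of the last write before it.

Suppose that operation $o$ returns before operation $o'$ is invoked. The last exchange of $o$ leaves, at $n-f$ servers, a log with at least as many commits as the tag of $o$. The first exchange of $o'$ hears from one of these servers. Hence, the tag of $o'$ is at least that of $o$, and it is strictly larger if $o'$ is a write. In either case, $o$ is ordered before $o'$.

$iii)$ There are countably many consensus instances. So, with probability one, every iteration of a correct writer ends in a fair execution. A write with infinitely many iterations would produce an infinite phase, which Definition~\ref{def:scheme} excludes. A read repeats step 2 only after a new commit, and different commits have different winning writes. It therefore returns if finitely many writes are invoked.

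$iv)$ A store request for $(t,i)$ carries a log of length at least $t-1$. Thus, each name held by a server with log $L$ is either live in $L$ or one of the $\nu$ names $(|L|+1,i)$. The server holds at most $(G+\nu\delta)/(n-2f)$ bits, which gives the bound on $\Ss$.

Likewise, a writer holds at most $P+\delta$ bits of private slices. It holds at most $n$ pieces for its current call, and at most one piece per server is in transit. Since $n$ pieces have $\omega\delta$ bits and $\omega\geq1$, the bound on $W$ follows.
\end{proof}

{\bf Remark.} If the system offers a consensus service for metadata, the transformed emulation is deterministic. Theorem~\ref{th:lower} still applies in that setting, because the service can be treated as an extra reliable server with an empty account.

\section{Explicit constructions}\label{sec:con}

In this section, we assume that $D$ is a multiple of an integer that depends only on $n$, $f$, $\nu$ and, in Section~\ref{sec:relay}, $\epsilon$. All fragments, slices and pieces then consist of whole field symbols. Other values of $D$ are handled by padding, which adds to each cost a term independent of $D$. The labels of both constructions do not depend on $D$.

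\subsection{Construction with the minimum order of total cost}

Choose a prime $r$ with $\sqrt{\nu}\leq r\leq2\sqrt{\nu}$, which exists by Bertrand's postulate. Let $k\triangleq\lceil r/2\rceil$ and $q=2^a\geq\max\{n,r\}$, and regard each input as a vector in $\mathbb{F}_q^m$ with $m=D/a$. The two layers of \eqref{eq:two} are chosen as follows.

First, an $(r,k)$ Reed--Solomon code maps $\x_i$ to $r$ \emph{fragments} $\mathbf{A}_u\x_i\in\mathbb{F}_q^{m/k}$, $u\in\mathbb{Z}_r$, any $k$ of which determine $\x_i$. Each fragment is cut into $\nu$ slices, so that $\delta=D/(k\nu)$.

Next, since $\nu\leq r^2$, we can assign to the writers distinct lines
\[
\Lambda_i=\{(u,\alpha_iu+\beta_i):u\in\mathbb{Z}_r\}\subset\mathbb{Z}_r^2.
\]
Two of these lines share at most one point, the property behind the superimposed codes of Kautz and Singleton \cite{KS}. A \emph{plane} has one \emph{cell} of $\nu$ slices at each point of $\mathbb{Z}_r^2$. Writer $i$ adds $\mathbf{A}_u\x_i$, one slice at a time, to the cell of $\Lambda_i$ in column $u$. Untouched slices are zero and are not stored. Changing a slice means creating its new version and discarding the old one.

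All slices are shared. They form the last committed value, one plane, and a list of \emph{records}. A record with \emph{owner} $j$ consists of the $r$ cells of $\Lambda_j$ taken from an earlier plane. A slice of a writer $i\neq j$ that was added to one of these cells and has not been subtracted is a \emph{debt} of $i$, and $i$ is then a \emph{debtor} of the record. Thus, a record has the form
\begin{equation}\label{eq:record}
(\mathbf{A}_u\x_j)_{u\in\mathbb{Z}_r}+\sum_{\text{debtors }i}\mathbf{B}_{i,j}\mathbf{A}_{u(i,j)}\x_i.
\end{equation}
Here $u(i,j)$ is the column in which $\Lambda_i$ meets $\Lambda_j$, and $\mathbf{B}_{i,j}$ selects the debts of $i$ and places them in the cell of that column. As in \eqref{eq:two}, every other source enters with rank at most $m/k$.

Each phase starts with a zero plane and no records. A move of writer $i$ has two parts.
\begin{enumerate}
\item If $i$ has a debt, it subtracts the first one from its record. Otherwise, it adds the first of its $r\nu$ slices that it has not yet added to the present plane. If this was its last slice, the cells of $\Lambda_i$ become a new record with owner $i$, the other cells are discarded, and a zero plane is started.
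\item If some record now has at most $r-k$ debtors, the move is a commit. The owner of the first such record is the winner. The first $k$ cells of that record that contain no debt become the committed value, and all other slices are discarded.
\end{enumerate}

The following lemma is the reason for the square root.

\begin{lemma}\label{le:rec}
After each move, there are at most $2\nu/r$ records.
\end{lemma}
\begin{proof}
Debts arise only when a record is created, and only for writers that have added to the plane from which it is taken. Such a writer had no debt when it added to this plane, and no other record has been created since. Hence, every writer is a debtor of at most one record. After a move, each remaining record has at least $r-k+1\geq r/2$ debtors, and the claim follows.
\end{proof}

\begin{theorem}\label{th:plane}
There is an atomic FW-terminating randomized emulation with
\[
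S\leq(6\sqrt{\nu}+5)\frac{n}{n-2f}D.
\]
\end{theorem}
\begin{proof}
We check the three conditions of Definition~\ref{def:scheme}.

First, by \eqref{eq:record}, each debtor affects one cell of a record. A record with owner $j$ and at most $r-k$ debtors therefore has $k$ cells without debts. These cells are $k$ distinct fragments of $\x_j$, so they determine $\x_j$. The owner has moved in the phase, and the cells are kept until the next commit.

Second, no record is discarded before the phase ends. By Lemma~\ref{le:rec}, at most $2\nu/r+1$ planes receive additions in a phase, and each receives at most $r\nu^2$ of them. Every subtraction cancels a different addition. Thus, a phase has $O(\nu^3)$ moves.

Third, a cell has $D/k\leq2D/r$ bits. The plane has at most $2rD$ bits, each record has at most $2D$ bits, and the committed value has $D$ bits. By Lemma~\ref{le:rec}, the shared slices have at most
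\[
\Big(2r+\frac{4\nu}{r}+1\Big)D\leq(6\sqrt{\nu}+1)D
\]
bits. The inequality holds because $2r+4\nu/r$ is convex in $r$ and equals $6\sqrt{\nu}$ at both $r=\sqrt{\nu}$ and $r=2\sqrt{\nu}$.

We may now apply Theorem~\ref{th:trans} with $G=(6\sqrt{\nu}+1)D$, $P=0$ and $\nu\delta\leq D$. It gives $S\leq\Ss+\nu W\leq\omega(G+4D)$, as claimed.
\end{proof}

\begin{corollary}\label{cor:main}
For $n\geq3f$ and sufficiently large $D$, the minimum total cost of a randomized emulation is $\Theta(\min\{f,\sqrt{\nu}\}D)$, with absolute implied constants. This holds for lock-free regular emulations and for FW-terminating atomic emulations alike.
\end{corollary}
\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound, use replication if $f\leq\sqrt{\nu}$. Otherwise, use Theorem~\ref{th:plane} with $\omega\leq3$.
\end{proof}

\subsection{Construction with server cost independent of the number of writers}\label{sec:relay}

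By Corollary~\ref{cor:trade}, a server cost of $O(D)$ requires a writer to hold a constant fraction of a value beyond its own input. We show that about two values suffice. Helping by copying a value for another process goes back to Peterson \cite{Peterson}. Here, values are passed one slice at a time from writers with smaller indices to writers with larger indices, until all active writers push the same value. The proof is a priority argument of the finite-injury type.

Fix $\epsilon>0$, and cut each input into $\sigma\triangleq\lceil(2\nu+3n)/\epsilon\rceil$ slices, so that $\delta=D/\sigma$. Besides the last committed value, the scheme maintains the following items.
\begin{itemize}
\item Each writer $i$ has a \emph{candidate} $c_i\in[\nu]$, and holds $\x_{c_i}$ either as its input or as a private copy.
\item Each $w\in[\nu+1]$ has a \emph{target} $\tau_w$, and a \emph{buffer} that holds an initial segment of the slices of $\x_{\tau_w}$. The buffer is private to writer $w$ if $w\leq\nu$, and it is shared if $w=\nu+1$.
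\item Each writer has a shared \emph{mailbox} that holds at most one slice.
\end{itemize}

At the start of a phase, $c_i=i$ for all $i$, the targets are undefined, and there are no copies and no slices in the buffers or mailboxes. The moves of writer $i$ run cyclically through $w=i,i+1,\dots,\nu+1$ and act as follows.
\begin{enumerate}
\item \emph{Collect} ($w=i$). If the mailbox of $i$ holds a slice, move it to the buffer of $i$. If this completes the buffer, set $c_i=\tau_i$, let the buffer replace the private copy, and start an empty buffer.
\item \emph{Offer} ($i<w\leq\nu$). If $\tau_w\neq c_i$, set $\tau_w=c_i$ and empty the buffer and the mailbox of $w$. Then, if this mailbox is empty, put into it the first slice of $\x_{c_i}$ that is missing from the buffer of $w$.
\item \emph{Publish} ($w=\nu+1$). If $\tau_w\neq c_i$, set $\tau_w=c_i$ and empty the shared buffer. Then append to it the next slice of $\x_{c_i}$. If this completes the buffer, the move is a commit with winner $c_i$. The buffer becomes the committed value, and all other slices are discarded.
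\end{enumerate}

\begin{lemma}\label{le:relay}
No phase of this scheme is infinite.
\end{lemma}
\begin{proof}
Suppose that a phase is infinite. Let $i_1<\dots<i_h$ be the writers that move infinitely often, and consider a time after which no other writer moves. Writer $i_1$ receives no further offer, so it collects at most one more slice. Its candidate therefore stabilizes at some $c$.

Assume that $2\leq b\leq h$ and that the candidates of $i_1,\dots,i_{b-1}$ have stabilized at $c$. All later offers to $i_b$ come from these writers. After the first of them, the target of $i_b$ stays $c$, and no offer empties its buffer or mailbox again. Offers to $i_b$ and collects by $i_b$ both occur infinitely often, so the buffer is eventually completed. The candidate of $i_b$ then becomes $c$, and every later completion sets it to $c$ again.

By induction, all writers that still move eventually have candidate $c$. The shared buffer is then completed within $\sigma$ publish moves. This is a commit, a contradiction.
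\end{proof}

\begin{theorem}\label{th:relay}
For every $\epsilon>0$ and every $\nu$, there is an atomic FW-terminating randomized emulation with
\[
\Ss\leq(2+\epsilon)\frac{n}{n-2f}D,\qquad W\leq(2+\epsilon)D.
\]
\end{theorem}
\begin{proof}
Each move reads at most one shared slice and creates at most one slice. A buffer or mailbox contains only slices of the input of its target, so a commit with winner $j$ keeps exactly $\x_j$. The first move of the phase that makes $j$ a target is a move of $j$ itself, so the winner has moved. Together with Lemma~\ref{le:relay}, this gives the first two conditions of Definition~\ref{def:scheme}.

The committed value, the shared buffer and the mailboxes give $G=2D+\nu\delta$. The private copy and the private buffer give $P=2D$. By Theorem~\ref{th:trans}, $\Ss\leq\omega(2D+2\nu\delta)$ and $W\leq2D+3\omega\delta$. Since $\omega\leq n$, the choice of $\sigma$ ensures that $2\nu\delta\leq\epsilon D$ and $3\omega\delta\leq\epsilon D$.
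\end{proof}

For example, when $n=3f$, the servers hold at most $(6+3\epsilon)D$ bits, however large $f$ and $\nu$ are. By Lemma~\ref{le:two}, the server cost in Theorem~\ref{th:relay} is within a factor $(1+\epsilon/2)\frac{n-f+1}{n-2f}$ of the optimum. Hence, for $f=o(n)$ and large $D$, the minimum server cost is $(2+o(1))D$.

\section{Conclusion}\label{sec:end}

We determined the order of the storage needed by randomized register emulations under concurrent updates. When servers and writers are both charged, it is $\Theta(\min\{f,\sqrt{\nu}\}D)$ (cf.~Corollary~\ref{cor:main}), whereas emulations that never mix values need $\Omega(\min\{f,\nu\}D)$. The saving comes from letting each value enter the record of another through a single MDS fragment. When only the servers are charged, about two coded copies suffice for any number of writers (cf.~Theorem~\ref{th:relay}).

The following problems are left open.
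\begin{enumerate}
\item Find the constant in front of $\sqrt{\nu}D$. For $\sqrt{\nu}\leq f=o(n)$ and large $\nu$, our bounds place it between $1/3$ and $6$.
\item Decide whether the tradeoff in Corollary~\ref{cor:trade} is tight when $\Ss$ lies strictly between the orders $D$ and $\sqrt{\nu}D$.
\item Determine how many communication rounds these storage costs require. A phase has $O(\nu^3)$ moves in Theorem~\ref{th:plane}, but Lemma~\ref{le:relay} gives no polynomial bound for Theorem~\ref{th:relay}.
\item Extend Theorem~\ref{th:lower} to randomized emulations whose metadata depends on the written values.
\end{enumerate}

\end{document}
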